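\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,graphicx}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FAIL}{\mathrm{FAIL}}
\newcommand{\CS}{\textsc{CountSketch}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{Optimal Perfect $L_p$ Sampling in Turnstile Streams for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect $L_p$ sampler reads a turnstile stream defining $x\in\mathbb{Z}^n$ and, unless it fails, returns index $i$ with probability $|x_i|^p/\|x\|_p^p\pm1/\poly(n)$. For $p>2$ and failure probability $\delta$, Woodruff, Xie, and Zhou (2025) gave such a sampler with $n^{1-2/p}\polylog(n)\log\frac1\delta$ bits of space and polynomial update time. We show that the space complexity of the problem is
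\[
\Theta\Big(n^{1-2/p}\log^2 n\cdot\min\big\{\log\tfrac1\delta,\ \log n\big\}^{2/p}\Big)
\]
bits, for every $\delta\le\frac13$. Our sampler is a linear sketch with $O(\log n)$ worst-case update time and needs no random oracle. It is smaller and faster than even the known approximate sampler. It avoids duplicating coordinates by splitting each exponential scaling variable into two factors: the sketch applies one, and a Bernoulli factory supplies the other at query time. The lower bound holds for all one-pass algorithms on streams of polynomial length. For constant $\delta$, we also give matching bounds for reporting a $(1+\eps)$-approximation to the sampled value.
\end{abstract}

\section{Introduction}
A turnstile stream describes a vector $x\in\mathbb{Z}^n$, initially zero, by a sequence of updates $x_i\gets x_i+\Delta$, where $\Delta$ may have either sign. An algorithm sees each update once and has far less memory than it would take to store $x$. One of the basic tasks in this model is to draw a random coordinate of the final vector, weighted by its contribution to the moment $F_p=\|x\|_p^p$. Such samples are used to find heavy coordinates, to estimate norms, and to build summaries of the data.

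Throughout, $p>2$ and $c\ge2$ are fixed constants, $n$ is sufficiently large, and $x\neq0$. The number of updates and their magnitudes are at most $n^{c_0}$ for a constant $c_0$.

\begin{definition}[Perfect $L_p$ sampler]
A perfect $L_p$ sampler with failure probability $\delta$ outputs $\FAIL$ with probability at most $\delta$. Conditioned on not failing, it outputs each $i\in[n]$ with probability $|x_i|^p/F_p\pm n^{-c}$.
\end{definition}

An approximate sampler is also allowed a factor $1\pm\eps$ in these probabilities. The additive term cannot be removed in sublinear space~\cite{JWZ22}.

\subsection{Related Work}
\paragraph{$L_p$ samplers.}
Approximate samplers for $p\le2$ were developed in \cite{MW10,AKO11,JST11}. Jayaram and Woodruff~\cite{JW18} obtained perfect samplers in this range by making polynomially many copies of each coordinate. Simulating the copies implicitly gives polylogarithmic update time, as shown for $p<2$ by Swartworth, Woodruff, and Zhou~\cite{SWZ25} and recently, in expectation, for $p=2$ by Woodruff and Zhou~\cite{WZ26}.

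The closest work to ours is that of Woodruff, Xie, and Zhou~\cite{WXZ25}, whose bounds for $p>2$ are the best we know of. Their perfect sampler applies rejection sampling to the outputs of at least $n^{1-2/p}$ perfect $L_2$ samplers and uses $n^{1-2/p}\polylog(n)\log\frac1\delta$ bits. Even with \cite{WZ26} as the subroutine, each $L_2$ sampler costs about $\log^3n$ bits, and every update must be sent to all of them. They also give a faster approximate sampler, listed in Table~\ref{tab}.

\paragraph{Lower bounds.}
Linear sketches for $F_p$ estimation need $\Omega(n^{1-2/p}\log n)$ rows~\cite{ANPW13}, and so do linear sketches for $L_p$ sampling~\cite{WXZ25}. For estimation with error probability $\delta$, Ganguly and Woodruff~\cite{GW18} showed that a further factor $\log^{2/p}\frac1\delta$ is needed. Jiang, Liu, and Yu~\cite{JLY26} reduced turnstile algorithms on polynomial-length streams to linear sketches. Together with the lifting theorem of \cite{GLWYZ25}, this turns the dimension bounds for norm estimation into bit bounds that are larger by a factor $\log n$.

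\subsection{Our Contributions}
Write $\Lambda=\min\{\log\frac1\delta,\log n\}$. Time is counted in arithmetic operations on $O(\log n)$-bit integers and binary field elements.

\paragraph{Perfect $L_p$ samplers.}
Our main result improves the sampler of \cite{WXZ25} in its dependence on $n$, its dependence on $\delta$, and its update time.

\begin{theorem}\label{thm:upper}
For every $p>2$ and $\delta\in[0,\frac13]$, there is a perfect $L_p$ sampler with failure probability $\delta$ that uses $O(n^{1-2/p}\Lambda^{2/p}\log^2n)$ bits of space, including all stored randomness. It is a linear sketch with worst-case update time $O(\log n)$.
\end{theorem}

In particular, running $\log\frac1\delta$ independent copies is not the best way to reduce the failure probability.

\paragraph{A matching lower bound.}
The space in Theorem~\ref{thm:upper} is optimal for every $\delta$, even among algorithms that only have to be close to the correct distribution. Our lower bounds assume $c_0\ge12$.

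\begin{theorem}\label{thm:lower}
Let $p>2$ and $\delta\in[0,0.4]$. Suppose that on every stream the output of a one-pass algorithm, viewed as an element of $[n]\cup\{\FAIL\}$, is within total variation distance $\delta$ of the distribution $(|x_i|^p/F_p)_{i\in[n]}$. Then the algorithm uses $\Omega(n^{1-2/p}\Lambda^{2/p}\log^2n)$ bits of space. The same bound holds for perfect $L_p$ samplers with failure probability $\delta\le\frac13$.
\end{theorem}

For constant $\delta$ this is the bound to which \cite{WXZ25,GLWYZ25,JLY26} already point, and we do not claim that case as new. The new part is the dependence on $\delta$. The corresponding bound for norm estimation~\cite{GW18,JLY26} does not carry over directly. An estimator that overlooks all the large coordinates gives a wrong answer, whereas a sampler can return a small coordinate and compensate on other runs.

\begin{table}[!htb]
\centering
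\renewcommand{\arraystretch}{1.3}
\resizebox{\textwidth}{!}{
\begin{tabular}{|c|c|c|c|}\hline
Reference & Guarantee & Space in bits & Update time\\\hline
\cite{WXZ25} & Perfect & $n^{1-2/p}\polylog(n)\log\frac1\delta$ & at least $n^{1-2/p}$\\\hline
\cite{WXZ25} & Approximate, $\delta=0.1$ & $n^{1-2/p}\log^2n\log\frac1\eps\cdot\poly(\log\log n)$ & $\frac1\eps\polylog(n,\frac1\eps)$\\\hline\hline
Theorem~\ref{thm:upper} & Perfect & $O(n^{1-2/p}\Lambda^{2/p}\log^2n)$ & $O(\log n)$\\\hline
Theorem~\ref{thm:lower} & Variation distance $\delta$ & $\Omega(n^{1-2/p}\Lambda^{2/p}\log^2n)$ & any\\\hline
\end{tabular}}
\caption{Bounds for $L_p$ sampling in turnstile streams with $p>2$.}\label{tab}
\end{table}

\paragraph{Estimating the sampled value.}
The sampler of \cite{WXZ25} can also report the sampled value to within a factor $1\pm\eps$, using $\tilde O(\eps^{-2}n^{1-2/p}\log\frac1\delta)$ bits. We say that a sampler is \emph{$(\eps,\delta')$-accurate} if it attaches a number $\hat x$ to its output $i$, and the probability that it outputs a pair with $|\hat x-x_i|>\eps|x_i|$ is at most $\delta'$.

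\begin{theorem}\label{thm:value}
Let $\eps\in(0,1)$ and $n^{-c}\le\delta'\le\frac1{100}$. The sampler of Theorem~\ref{thm:upper} can be made $(\eps,\delta')$-accurate with $O(\eps^{-2}n^{1-2/p}\Lambda^{2/p}\log\frac1{\delta'}\log n)$ additional bits, keeping update time $O(\log n)$. Conversely, if $n^{-1/p}\ln n\le\eps\le\frac1{10}$, then every $(\eps,\delta')$-accurate perfect $L_p$ sampler with $\delta\le\frac13$ uses $\Omega(\eps^{-2}n^{1-2/p}\log\frac1{\delta'}\log n)$ bits.
\end{theorem}

For constant $\delta$ and this range of $\eps$, the total cost is therefore $\Theta\big(n^{1-2/p}\log n\,(\log n+\eps^{-2}\log\frac1{\delta'})\big)$ bits.

\subsection{Motivation and Applications}
\paragraph{The price of perfection.}
The bias of an approximate sampler becomes visible once many samples are combined, so perfect samplers are the safer subroutine. For $p>2$, choosing one has so far cost extra logarithmic factors in space and a polynomial factor in time. By Theorems~\ref{thm:upper} and~\ref{thm:lower}, a perfect sampler with constant failure probability needs only a constant factor more space than a sampler that may be off by $0.4$ in total variation.

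\paragraph{Samplers that always answer.}
A one-pass algorithm cannot reread the stream after a failure. Taking $\delta=0$ shows that a perfect sampler that never fails costs $\Theta(n^{1-2/p}\log^{2+2/p}n)$ bits.

\subsection{Preliminaries}
Implicit constants depend only on $p$, $c$, and $c_0$. Let $\ell=\lceil(c+4)\log_2n\rceil$. A quantity is \emph{negligible} if it is $O(n^{-c-2})$, and an event holds \emph{with high probability} if its complement has negligible probability. We use two classical sketches.

\begin{theorem}[\cite{AMS99,CCF04}]\label{thm:tools}
There is a linear sketch with $O(\log n)$ counters that returns $\widehat L\in[\|x\|_2,2\|x\|_2]$ with high probability. Moreover, \CS{} with $r$ rows of $O(k)$ counters, applied to $z\in\R^n$, returns estimates $y_1,\ldots,y_n$ such that each fixed $i$ satisfies
\[|y_i-z_i|\le\|z_{\mathrm{tail}(k)}\|_2/\sqrt k\]
with probability $1-2^{-\Omega(r)}$. Here $z_{\mathrm{tail}(k)}$ is $z$ without its $k$ entries of largest magnitude. Both sketches use $O(1)$-wise independent hash functions in each row. Their update times are $O(\log n)$ and $O(r)$.
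\end{theorem}

\paragraph{Limited independence.}
We use no pseudorandom generator. Instead we rely on two standard facts, the second of which is the inclusion--exclusion argument behind min-wise hashing~\cite{Ind01}.

\begin{lemma}\label{lem:tail}
Let $X$ be a sum of $\ell$-wise independent variables with values in $[0,b]$, and let $\E X\le\mu$. Then $\Pr[X\ge2(\mu+\ell b)]\le2^{-\ell}$.
\end{lemma}
\begin{proof}
For $k<\ell$, expand $X^{k+1}$ and split the terms according to whether the last index is among the first $k$. This gives $\E X^{k+1}\le(kb+\mu)\E X^k$. Hence $\E X^\ell\le(\mu+\ell b)^\ell$, and Markov's inequality applies.
\end{proof}

\begin{lemma}\label{lem:race}
Let $T_1,\ldots,T_n$ be $(6\ell+1)$-wise independent exponential variables with rates $\lambda_i\ge0$, where rate $0$ means $T_i=\infty$, and let $F=\sum_i\lambda_i>0$. Then $(\argmin_iT_i,\min_iT_i)$ is within total variation distance $O(2^{-\ell})$ of a pair of independent variables, the first equal to $i$ with probability $\lambda_i/F$ and the second exponential with rate $F$.
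\end{lemma}
\begin{proof}
The target pair has density $\lambda_ie^{-Ft}$ at $(i,t)$, which is what fully independent variables give. Condition on $T_i=t\le\ell/F$. The events $T_j\le t$ for $j\ne i$ are $6\ell$-wise independent, and their probabilities sum to at most $\ell$. So the first $6\ell$ inclusion--exclusion sums for their union agree with the fully independent case, and the last of these is at most $\ell^{6\ell}/(6\ell)!\le2^{-6\ell}$. By the Bonferroni inequalities, the two densities at $(i,t)$ differ by at most $\lambda_i2^{-6\ell}$. The total difference over $t\le\ell/F$ is at most $\ell2^{-6\ell}$, and the target has mass $e^{-\ell}$ elsewhere.
\end{proof}

\paragraph{Bernoulli factories.}
Consider a randomized procedure that reads i.i.d.\ inputs until it stops. We call it \emph{fast} if it reads more than $t$ inputs with probability at most $C\rho^t$, where $C$ and $\rho<1$ are the same for all permitted input distributions. By a Chernoff bound, $t$ runs of a fast procedure read $O(t)$ inputs except with probability $2^{-t}$. It follows that a fast procedure whose inputs are produced by fast procedures is again fast.

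\begin{theorem}[Nacu and Peres, Theorem 1 in \cite{NP05}]\label{thm:np}
There is a fast procedure that, given tosses of a coin with unknown heads probability $q\in[0,0.45]$, outputs heads with probability exactly $2q$.
\end{theorem}

\section{Perfect Sampling}
We begin with the intuition. If $T_i$ is exponential with rate $|x_i|^p$, then the index of the smallest $T_i$ is an exact $L_p$ sample, and it is independent of the smallest value. A sampler may therefore give up whenever that value exceeds a deadline, without introducing bias. The usual implementation divides $x_i$ by the $p$-th root of an exponential variable and looks for the largest scaled coordinate~\cite{AKO11,And17,JW18}. However, a sketch cannot order two scaled coordinates that are nearly equal, and giving up on near ties does introduce bias.

We avoid near ties by leaving part of each exponential variable undetermined until the query. A standard exponential variable is a product $uG$, where $u$ is a rescaled beta variable and $G$ is an average of $m=\Theta(\log n)$ standard exponentials. We sketch $z_i\approx x_i/u_i^{1/p}$, so that $T_i\approx G_i/|z_i|^p$. Since every $G_i$ is close to $1$, only coordinates within a constant factor of $\|z\|_\infty$ can win, and \CS{} finds them. For each such candidate, $mG_i/|z_i|^p$ is distributed as the time of the $m$-th arrival of a Poisson process of rate $|z_i|^p$. The main step is to simulate this process from $O(\log n)$ noisy observations of $z_i$, without ever learning $z_i$ accurately.

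\subsection{Exact Coins from Symmetric Noise}
A \emph{sign} is a random variable with values in $\{-1,+1\}$. A \emph{reading} of a real random variable $X$ is a pair of signs that, given $X$, are independent with means $\sin X$ and $(1-\cos X)/2$. The next lemma shows that symmetric noise of unknown distribution can be cancelled exactly using readings. The treatment of power series in its proof follows \cite{NP05}.

\begin{lemma}\label{lem:coin}
There are a constant $\eta_0\in(0,\frac12]$ and a fast procedure with the following property. Let $X=\alpha+\xi$, where $|\alpha|\le\eta_0$, the variable $\xi$ is symmetric about $0$, and $\E\xi^2\le\eta_0^2$. Given readings of independent copies of $X$, the procedure outputs heads with probability exactly $(1+\alpha)^p/2$. This probability is at least $\frac14$.
\end{lemma}
\begin{proof}
First, signs of mean $\mu\in[-\frac14,\frac14]$ can be turned into a sign of mean $2\mu$ by a fast procedure. Put $q=\frac{1+\mu}2\in[\frac38,\frac58]$ and transform the heads probability as
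\[q\to\tfrac23q\to\tfrac43q\to1-\tfrac43q\to\tfrac34-q\to\tfrac32-2q\to2q-\tfrac12=\tfrac{1+2\mu}2 .\]
Each step multiplies by a known constant less than $1$, takes a complement, or applies Theorem~\ref{thm:np} to a probability at most $\frac5{12}$.

Next, let $f(t)=\sum_{k\ge0}\gamma_kt^k$ be a real power series with positive radius of convergence and $|\gamma_0|<1$. Fix $j$ so that $2^{-j}$ is less than the radius and $\sum_k|\gamma_k|2^{-jk}\le1$. If $|\mu|\le2^{-j-1}$, then $j$ doublings give signs of mean $2^j\mu$. With probability $|\gamma_k|2^{-jk}$, output $\mathrm{sgn}(\gamma_k)$ times a product of $k$ such signs. With the remaining probability, output a uniform sign. The result has mean $f(\mu)$, and the procedure is fast because $k$ has an exponential tail.

Now the symmetry of $\xi$ gives
\[\E\sin X=\sin\alpha\cdot\E\cos\xi,\qquad\E\cos X=\cos\alpha\cdot\E\cos\xi.\]
The second sign of a reading has mean between $0$ and $\E X^2/4\le\eta_0^2/2$. Applying the series $f(t)=\frac1{2(1-2t)}$ to such signs gives a sign of mean $1/(2\E\cos X)$. Its product with the first sign of a fresh reading has mean $\frac12\tan\alpha$, which does not depend on the noise. Applying $f(t)=(1+\arctan2t)^p-1$ to these products gives a sign that equals $+1$ with probability $(1+\alpha)^p/2$. Choose $\eta_0$ small enough that both series may be applied and $(1-\eta_0)^p\ge\frac12$.
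\end{proof}

\subsection{The Sampler}
We may assume $\delta\ge n^{-c-1}$. For smaller $\delta$, run the sampler with $\delta=n^{-c-1}$ and output index $1$ in place of $\FAIL$. The sampling error proved below is negligible, so the total error stays below $n^{-c}$.

\paragraph{Parameters.}
Fix an integer $a\ge(c+4)/(1-2/p)$, and set
\[\eta=\frac{\eta_0}{100\sqrt a},\quad C_p=4+\frac{2p}{p-2},\quad K=\ln\frac2\delta,\quad m=4\ell,\quad Q=\Big\lceil\frac{10\ell}{\eta^p}\Big\rceil,\quad\kappa=n^{-c-4}.\]
Let $B$ be the smallest power of two that is at least $4C_p\eta^{-2}n^{1-2/p}K^{2/p}$. Let $R$ be a sufficiently large constant multiple of $\ell$. From the estimate $\widehat L$ of Theorem~\ref{thm:tools}, define
\[\tau=\frac{\widehat L}{2n^{1/2-1/p}K^{1/p}}.\]
Since $\|x\|_2\le n^{1/2-1/p}\|x\|_p$, with high probability
\begin{equation}\label{eq:tau}
\tau^p\le F_p/K\qquad\text{and}\qquad C_p\|x\|_2^2/B\le\eta^2\tau^2.
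\end{equation}

\paragraph{Weights.}
Let $\omega_1,\ldots,\omega_n$ be uniform in $[0,1]$. Their leading $O(\log n)$ bits come from a $(6\ell+1)$-wise independent hash function. The remaining bits are fully independent and appear only in the analysis. Put
\[u_i=m\big(1-(1-\omega_i)^{1/(m-1)}\big).\]
Then $u_i/m\sim\mathrm{Beta}(1,m-1)$, and the density of $u_i$ is at most $1$. The algorithm computes an $O(\log n)$-bit weight $w_i$ by rounding $\omega_i$ up, evaluating $u_i^{-1/p}$ at the rounded point, and rounding the result down. Thus $0\le w_i\le u_i^{-1/p}$ always. We have $u_i\ge\omega_i$ and $0\le du_i/d\omega_i\le2/(1-\omega_i)$, so $O(\log n)$ bits suffice to ensure
\begin{equation}\label{eq:round}
1-\kappa\le w_i^pu_i\le1
\end{equation}
whenever $\omega_i\in[\kappa,1-\kappa]$. With high probability, this is the case for every $i$. The scaled vector is $z_i=w_ix_i$, and the density bound gives
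\begin{equation}\label{eq:z}
\Pr[|z_i|\ge t]\le|x_i|^p/t^p,\qquad\E z_i^2\le\Big(1+\frac p{p-2}\Big)x_i^2 .
\end{equation}

For the analysis, let $G_1,\ldots,G_n$ be independent of each other and of the $\omega_i$, each the average of $m$ independent standard exponentials. Chernoff bounds give $\Pr[G_i\le\frac12]\le(\sqrt e/2)^m$ and $\Pr[G_i\ge2]\le(2/e)^m$. Both are at most $2^{-\ell}$, so with high probability every $G_i$ lies in $[\frac12,2]$. The first of $m$ independent standard exponentials, divided by their sum, is $\mathrm{Beta}(1,m-1)$ and independent of the sum. Hence $u_iG_i$ is a standard exponential, and
\[T_i=u_iG_i/|x_i|^p\]
are $(6\ell+1)$-wise independent exponentials with rates $|x_i|^p$.

The sampler is Algorithm~\ref{alg}. All of its random components are chosen independently.

\begin{algorithm}[!htb]
\caption{Perfect $L_p$ sampler for $p>2$}\label{alg}
\begin{algorithmic}[1]
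\Statex \textbf{During the stream}
\State Maintain the sketch for $\widehat L$ on $x$, and a \CS{} on $z$ with $k=B$ and $O(\log n)$ rows
\State Let $h_1,\ldots,h_a:[n]\to[B]$ each be $\ell$-wise independent
\State Let $s_1,\ldots,s_R:[n]\to\{\pm1\}$ each be $60Q$-wise independent
\State Maintain $C_{k,r,b}=\sum_{j:h_k(j)=b}s_r(j)z_j$ for all $k\in[a]$, $r\in[R]$, $b\in[B]$
\Statex \textbf{At query time}
\State Let $y$ be the \CS{} estimate of $z$ and $y^*=\|y\|_\infty$. If $y^*<\tau/2$, return $\FAIL$
\State $A\gets\{i:|y_i|\ge y^*/4\}$ and $A^+\gets\{i:|y_i|\ge4\eta y^*\}$
\State If $|A^+|>Q$ or no $h_k$ is injective on $A^+$, return $\FAIL$\label{line:iso}
\State Let $k$ be the first index such that $h_k$ is injective on $A^+$
\For{each $i\in A$}
\State Take a reading of $X_{i,r}=s_r(i)\,C_{k,r,h_k(i)}/y_i-1$ for each $r\in[R]$
\State Run a Poisson process of rate $2|y_i|^p$
\State At each arrival, toss the coin of Lemma~\ref{lem:coin} on unused readings for $i$ ($\FAIL$ if they run out)
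\State $t_i\gets\frac1m\cdot(\text{time of the $m$-th head})$
\EndFor
\State Return $\argmin_{i\in A}t_i$ if $\min_{i\in A}t_i\le\tau^{-p}$, and $\FAIL$ otherwise
\end{algorithmic}
\end{algorithm}

\paragraph{Analysis of the hash tables.}
Call $i$ \emph{large} if $|z_i|>\theta:=\eta\|x\|_p/(4\ell)$, and \emph{small} otherwise. As in \cite{And17}, we use the fact that there are polylogarithmically many large indices but polynomially many buckets.

\begin{lemma}\label{lem:good}
With high probability, all of the following hold.
\begin{enumerate}
\item[(i)] The set $\{i:|z_i|\ge\eta\|z\|_\infty\}$ has at most $Q$ elements, and some $h_k$ is injective on it.
\item[(ii)] $\|z_{\mathrm{tail}(B)}\|_2/\sqrt B\le\eta\tau$ and $\|y-z\|_\infty\le\eta\tau$.
\item[(iii)] Every bucket of every $h_k$ contains fewer than $a$ large indices, and its small indices satisfy $\sum z_j^2\le2\eta^2\tau^2+\eta^2\|z\|_\infty^2$.
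\end{enumerate}
\end{lemma}
\begin{proof}
Each step below fails with negligible probability. By Lemma~\ref{lem:race}, some $i$ has $T_i\le\ell/F_p$. Since $|z_i|^p=w_i^pu_iG_i/T_i$, this implies
\begin{equation}\label{eq:max}
\|z\|_\infty^p\ge F_p/(4\ell).
\end{equation}
By \eqref{eq:z}, the expected number of indices with $|z_i|^p\ge\eta^pF_p/(4\ell)$ is at most $4\ell/\eta^p$. By Lemma~\ref{lem:tail}, there are at most $Q$ of them. All $a$ hash functions have a collision on this set with probability at most $(Q^2/B)^a$, which is negligible. This proves (i).

In the same way, there are $O(\ell^p)\le B$ large indices. Applying Lemma~\ref{lem:tail} to the variables $z_j^2\mathbf 1[|z_j|\le\theta]$ gives
\[\sum_{j\text{ small}}z_j^2\le2\Big(1+\frac p{p-2}\Big)\|x\|_2^2+2\ell\theta^2\le C_p\|x\|_2^2\le B\eta^2\tau^2,\]
where the last step is \eqref{eq:tau}. Together with Theorem~\ref{thm:tools}, this proves (ii).

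Now fix $z$ and $\tau$ with these properties. A given bucket receives at least $a$ large indices with probability at most $(O(\ell^p)/B)^a\le n^{-c-3}$. By Lemma~\ref{lem:tail}, its small indices have $\sum z_j^2\le2\eta^2\tau^2+2\ell\theta^2$ except with probability $2^{-\ell}$. By \eqref{eq:max} we have $\|x\|_p^2\le4\ell\|z\|_\infty^2$, so $2\ell\theta^2\le\eta^2\|z\|_\infty^2$. A union bound over the $aB=O(n)$ buckets proves (iii).
\end{proof}

\paragraph{Analysis of the Poisson processes.}
Let $\mathcal F$ denote the tuple $(\omega,\widehat L,y,h_1,\ldots,h_a)$, and call it \emph{good} if it satisfies (i)--(iii). The signs $s_r$ are independent of $\mathcal F$. We next show that the times $t_i$ have the intended joint distribution. Limited independence is handled by Taylor expansion of a characteristic function, as in \cite{KNW10}.

\begin{lemma}\label{lem:clocks}
Fix a good $\mathcal F$ with $y^*\ge\tau/2$. Then line~\ref{line:iso} does not fail, and $(t_i)_{i\in A}$ is within negligible total variation distance of $(G_i/|z_i|^p)_{i\in A}$. This distance includes the probability of running out of readings.
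\end{lemma}
\begin{proof}
By (ii), $\|y-z\|_\infty\le2\eta y^*$, and so $\|z\|_\infty\le2y^*$. Every $i\in A^+$ therefore has $|z_i|\ge2\eta y^*\ge\eta\|z\|_\infty$. By (i), line~\ref{line:iso} does not fail.

For $i\in A\subseteq A^+$, let $\mathcal B_i$ be the set of other indices in the bucket of $i$ under the chosen $h_k$. These sets are disjoint from each other and from $A^+$, so their elements have $|z_j|\le6\eta y^*$. By (iii),
\[\sum_{j\in\mathcal B_i}z_j^2\le(36a+12)\,\eta^2(y^*)^2\le768a\,\eta^2y_i^2\le\eta_0^2y_i^2.\]
We can write $X_{i,r}=\alpha_i+\xi_{i,r}$, where
\[\alpha_i=\frac{z_i}{y_i}-1,\qquad\xi_{i,r}=\sum_{j\in\mathcal B_i}s_r(i)s_r(j)\frac{z_j}{y_i},\qquad|\alpha_i|\le8\eta\le\eta_0.\]

Suppose first that the signs are fully independent and that there are infinitely many rows $r$. Then the $\xi_{i,r}$ are independent, symmetric, and of variance at most $\eta_0^2$, and for fixed $i$ they are identically distributed. By Lemma~\ref{lem:coin}, the heads for index $i$ form a Poisson process of rate $2|y_i|^p(1+\alpha_i)^p/2=|z_i|^p$. These processes are independent, so $(t_i)_{i\in A}$ has exactly the stated distribution. Except with probability $2\cdot2^{-\ell}$, index $i$ needs at most $16m$ tosses and these use at most $R$ readings. Stopping at $R$ rows therefore has a negligible effect.

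It remains to pass to $60Q$-wise independent signs. The algorithm sees the $X_{i,r}$ only through their readings, and the rows are independent. So it suffices to show that the joint distribution of the $2|A|$ signs read from one row $r$ changes by at most $2^{-\ell}$. The probability of any outcome of these signs has the form
\[\E\prod_{i\in A}\frac{1\pm\sin X_{i,r}}2\cdot\frac{1\pm(1-\cos X_{i,r})/2}2 .\]
Expanding the product gives a linear combination of terms $\E e^{\mathrm i\Xi}$, where $\Xi=\sum_{i\in A}k_i\xi_{i,r}$ with integers $|k_i|\le2$. The coefficients are fixed, and their absolute values sum to at most $1$.

The first $30Q$ moments of $\Xi$ are the same as under full independence. In that case $\Xi$ is a weighted sum of independent uniform signs with variance at most $4|A|\eta_0^2\le Q$, so $\E\,\Xi^{30Q}\le(30Q\cdot Q)^{15Q}$. By Taylor's theorem, $\E e^{\mathrm i\Xi}$ changes by at most
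\[\frac{2\,\E\,\Xi^{30Q}}{(30Q)!}\le2\Big(\frac{e^2}{30}\Big)^{15Q}\le2\cdot4^{-15Q}.\]
There are at most $4^Q$ outcomes, so the total variation distance is at most $4^{-14Q}\le2^{-\ell}$.
\end{proof}

\paragraph{Correctness of Algorithm~\ref{alg}.}
We can now compare the algorithm with the race among the $T_i$.

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg} fails with probability at most $\delta$. Conditioned on not failing, its output is within negligible total variation distance of $(|x_i|^p/F_p)_{i\in[n]}$.
\end{lemma}
\begin{proof}
Put $T_i'=G_i/|z_i|^p$. By Lemma~\ref{lem:clocks}, we can couple the algorithm with $G_1,\ldots,G_n$, keeping these independent of $\mathcal F$, so that with high probability: $\mathcal F$ is good, every $G_i$ lies in $[\frac12,2]$, and if $y^*\ge\tau/2$ then $t_i=T_i'$ for all $i\in A$. We claim that the algorithm then follows the rule
\begin{equation}\label{eq:rule}
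\text{output }\argmin_{i\in[n]}T_i'\text{ if }\min_{i\in[n]}T_i'\le\tau^{-p},\text{ and $\FAIL$ otherwise.}
\end{equation}
If $y^*<\tau/2$, then $\|z\|_\infty\le0.6\tau$. Every $T_i'$ is at least $\frac12(0.6\tau)^{-p}>\tau^{-p}$, so both the algorithm and the rule fail. If $y^*\ge\tau/2$, then some $i\in A$ has $|z_i|\ge(1-2\eta)y^*$, while every $j\notin A$ has $|z_j|\le(\frac14+2\eta)y^*<|z_i|/2$. Thus $T_j'>T_i'$, and the minimum over $[n]$ is attained in $A$. This proves the claim.

By \eqref{eq:round}, with high probability $0\le\ln T_i'-\ln T_i\le2\kappa$ for all $i$ with $x_i\ne0$. For these $i$, the variables $\ln T_i$ have density at most $1$, are pairwise independent, and are independent of $\tau$. So except with probability $O(n^2\kappa)$, which is negligible, no two of the numbers $\ln T_i$ and $\ln\tau^{-p}$ are within $4\kappa$ of each other. We may therefore replace $T_i'$ by $T_i$ in \eqref{eq:rule}.

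By Lemma~\ref{lem:race}, up to negligible total variation distance the resulting rule outputs $i$ with probability $q|x_i|^p/F_p$ and fails with probability $1-q$, where $1-q=\E\exp(-F_p/\tau^p)$. By \eqref{eq:tau}, the algorithm fails with probability at most $e^{-K}+O(n^{-c-2})\le\delta$. Since $\delta\le\frac13$, conditioning on success keeps the error negligible.
\end{proof}

\paragraph{Space complexity and fast updates.}
To evaluate all $R$ sign functions at once, we use tabulation on derived characters, in the style of \cite{TZ12}.

\begin{lemma}\label{lem:space}
Algorithm~\ref{alg} can be implemented with $O(B\log^2n)$ bits and update time $O(\log n)$.
\end{lemma}
\begin{proof}
There are $O(B\log n)$ counters of $O(\log n)$ bits, and an update changes $O(\log n)$ of them. The functions $h_k$ and the leading bits of $\omega_i$ come from a constant number of random polynomials of degree $O(\log n)$ over a binary field. These take $O(\log^2n)$ bits and $O(\log n)$ time. Computing $w_i$ takes a constant number of logarithms and exponentials to $O(\log n)$ bits, which costs $O(\log n)$ operations by power series.

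For the signs, view $i$ as an element of $\mathbb F_{2^{\lceil\log_2n\rceil}}$. Cut the bit string $(1,i,\ldots,i^{60Q-1})$ into $O(Q)$ characters of at most $\frac12\log_2B$ bits. For each position, store a table assigning an independent uniform $R$-bit word to each character. The XOR of the selected words encodes $(s_1(i),\ldots,s_R(i))$. This takes $O(\sqrt B\log^2n)$ bits and $O(\log n)$ time, and the functions $s_r$ are mutually independent. By the Vandermonde determinant, the strings of any nonempty set of at most $60Q$ indices have nonzero XOR. Hence some table entry is selected by an odd number of these indices, and the product of their signs is unbiased. This is $60Q$-wise independence.

At query time, the $y_i$ are computed one at a time and at most $Q+1$ indices are kept. The procedure of Theorem~\ref{thm:np} can be cut off after $O(\log n)$ tosses with negligible effect. Averaging over the order of the tosses, we may let its decisions depend only on the numbers of heads and tails, so it is described by $O(\log^2n)$ probabilities. The rest of the query makes $\polylog(n)$ random choices with high probability, and its final comparisons have relative slack $\kappa$ by the proof of Lemma~\ref{lem:correct}. Thus $\polylog(n)$ working space and $O(\log n)$-bit precision suffice, up to negligible error.
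\end{proof}

Since $B=O(n^{1-2/p}\Lambda^{2/p})$, Lemmas~\ref{lem:correct} and~\ref{lem:space} prove Theorem~\ref{thm:upper}.

\section{\texorpdfstring{$L_p$}{Lp} Sampler Lower Bound}
As in \cite{ANPW13,GW18,WXZ25}, the hard inputs are Gaussian noise plus a few spikes. We choose the height so that $d=\Theta(\Lambda)$ spikes together have the same $p$-th moment as the noise. With $j$ spikes, a correct sampler returns a spike with probability about $j/(j+d)$. A sampler with too little memory can notice spikes on only a $\frac1{64}$ fraction of the coordinates. We show that this forces the $d$-th finite difference of its probability of returning a spike to be much smaller than that of $j/(j+d)$.

Fix an algorithm with $2^S$ memory states. It may have free access to a random string, and its transitions may depend on the position in the stream. We insert many random vectors and then move to the desired input, following \cite{HLY19,JLY26}.

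\begin{definition}[Hard streams]
Let $D=n^4$, let $N$ be the power of two in $[n^7,2n^7)$, and let $\sigma=n\sqrt N$. Let $Y_1,\ldots,Y_N$ be uniform in $[D]^n$ and $g\sim\mathcal N(0,\mathbf I)$, all independent, and put $Z=\sum_tY_t-\sigma g$. The stream with \emph{signal} $v\in\R^n$ inserts $Y_1,\ldots,Y_N$ and then subtracts $Z-\sigma v$ rounded to the nearest integer vector. Each vector is sent as $n$ updates.
\end{definition}

The final vector satisfies $\|x-\sigma(g+v)\|_\infty\le\frac12$. Our signals have $\|v\|_\infty\le n$, so the length and the update magnitudes are at most $n^{12}$ unless $\|g\|_\infty>n$. We extend the algorithm arbitrarily to larger updates.

Let $M$ consist of the random string and the memory states after each of $Y_1,\ldots,Y_N$. The output is a function of $M$ and $Z-\sigma v$. Given $M$, the $Y_t$ are independent, and $Y_t$ is uniform on the set $\mathcal Y_t$ of vectors that cause the recorded $t$-th transition. Put $d_t=\ln(D^n/|\mathcal Y_t|)$, and call $M$ \emph{typical} if $\sum_td_t\le(S+1)N$. Given the random string, a state sequence has probability $\exp(-\sum_td_t)$, and there are at most $2^{SN}$ sequences. So $M$ is typical except with probability $e^{-N}$.

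\subsection{From Memory to Dimension}
We first show that, given a typical $M$, the algorithm obeys the same second-moment bound as a linear sketch with $O(S/\log n)$ rows. This plays the role of the mollified reduction of \cite{JLY26}. We need it for all but a polynomially small fraction of the values of $M$, and we prove it directly. The proof is a discrete form of de Bruijn's identity. For related bounds on Fisher information in terms of bits, see \cite{BHO20,WWD26}.

\begin{lemma}\label{lem:J}
Fix a typical $M$, and let $P_v$ be the distribution of $Z-\sigma v$ given $M$. There is a symmetric matrix $J$ with $0\preceq J\preceq\mathbf I$ and
\[\tr J\le r:=\frac{4(S+5)}{\lfloor\log_2n\rfloor}\]
such that the following holds. If $v,v'$ are independent draws from a finitely supported distribution on $\{v:\|v\|_2^2\le n\}$, then
\[1+\chi^2\big(\E_vP_v\,\big\|\,P_0\big)\le\E_{v,v'}\exp\big(v^\top Jv'+1/n\big).\]
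\end{lemma}
\begin{proof}
All distributions are conditioned on $M$. Let $g_1,\ldots,g_N$ be independent standard Gaussian vectors, and let $\mathcal H_t(s)$ be the differential entropy of $Y_t-\sqrt s\,g_t$ in nats.

\emph{Choosing a scale.} The density of $\mathcal N(0,n^2)$ sums to at most $1+1/n$ over any translate of $\mathbb Z$. So the density of $Y_t-ng_t$ is at most $e/|\mathcal Y_t|$, and
\[\mathcal H_t(n^2)\ge n\ln D-d_t-1.\]
For $s\le n^3$, each coordinate of $Y_t-\sqrt s\,g_t$ has expected distance at most $n^2$ from $[0,D]$. Bounding its entropy by its cross entropy against the density $\exp(-\mathrm{dist}(\cdot,[0,D])/n^3)/(D+2n^3)$ gives
\[\mathcal H_t(s)\le n\ln(D+2n^3)+1\le n\ln D+3.\]
Sum the increments $\mathcal H_t(s)-\mathcal H_t(s/2)$ over all $t$ and over $s=2^kn^2$ for $1\le k\le\lfloor\log_2n\rfloor$. The sum telescopes to at most $\sum_t(d_t+4)\le(S+5)N$. So for one such $s$, the average increment over $t$ is at most $r/4$. Fix this $s$ and put $N'=\sigma^2/s$, an integer between $n^6$ and $N$. Let $\mathcal T$ consist of the $N'$ indices $t$ with the smallest increments.

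\emph{The matrix.} For $t\in\mathcal T$, define
\[W_t=Y_t-\sqrt s\,g_t,\qquad f_t=\E[g_t\mid W_t],\qquad J_t=\E[f_tf_t^\top],\qquad J=\frac1{N'}\sum_{t\in\mathcal T}J_t.\]
Jensen's inequality gives $0\preceq J_t\preceq\mathbf I$. Write $g_t=(g'+g'')/\sqrt2$ with independent standard Gaussians $g',g''$. Then $\mathcal H_t(s)-\mathcal H_t(s/2)$ is the mutual information between $g'$ and $W_t$, and $\E[g'\mid W_t]=f_t/\sqrt2$ by symmetry. A distribution with mean $\mu$ has KL divergence at least $\|\mu\|_2^2/2$ from $\mathcal N(0,\mathbf I)$. Hence the increment is at least $\frac14\E\|f_t\|_2^2=\frac14\tr J_t$, and so $\tr J\le r$.

\emph{Likelihood ratios.} The sum $\sum_{t\in\mathcal T}W_t+\sum_{t\notin\mathcal T}Y_t$ has distribution $P_0$. If each $g_t$ is given mean $v/\sqrt{N'}$, the sum has distribution $P_v$. This change multiplies the density of $W_t$ by
\[L_{t,v}=\E\Big[\exp\Big(\frac{\langle v,g_t\rangle}{\sqrt{N'}}-\frac{\|v\|_2^2}{2N'}\Big)\,\Big|\,W_t\Big]=1+\frac{\langle v,f_t\rangle}{\sqrt{N'}}+\mathcal R_{t,v}.\]
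Put $\beta=n/N'$. The last two terms have mean zero. By Jensen's inequality, their second moments are at most $\beta$ and $e^\beta-1-\beta\le\beta^2$, respectively. By Cauchy--Schwarz,
\[0\le\E[L_{t,v}L_{t,v'}]\le1+\frac{v^\top J_tv'}{N'}+3\beta^{3/2}.\]
The $W_t$ are independent and $3N'\beta^{3/2}\le1/n$. Multiplying over $t\in\mathcal T$ and averaging over $v,v'$ gives the stated bound for the tuple $(W_t)_{t\in\mathcal T}$. Passing to the sum cannot increase the $\chi^2$ divergence.
\end{proof}

Let $U=U(M)$ be $[n]$ without the $\lfloor n/64\rfloor$ indices of largest $J_{ii}$. For atypical $M$, let $U$ be any set of that size. For typical $M$, positive semidefiniteness gives $|J_{ij}|\le64r/n$ for all $i,j\in U$. Applying Lemma~\ref{lem:J} to a point mass and using Cauchy--Schwarz, we get for every event $\mathcal E$, every $i\in U$, and every $|\lambda|\le\sqrt n$,
\begin{equation}\label{eq:cs}
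P_{\lambda e_i}(\mathcal E)^2\le P_0(\mathcal E)\exp\big(64r\lambda^2/n+1/n\big).
\end{equation}
The next lemma says that a spike in $U$ can be neither detected nor located. Its second-moment calculation is that of \cite{ANPW13}. Let $b=\frac14-\frac1{2p}>0$.

\begin{lemma}\label{lem:hidden}
Let $0<H=O(n^{1/p})$ satisfy $64rH^2/n\le b\ln n$. Fix a typical $M$, and let $\iota$ be uniform in $U$ and independent of $Z$. Then $Z-\sigma He_\iota$ is within total variation distance $n^{-\Omega(1)}$ of $Z$. Moreover, any function of $Z-\sigma He_\iota$ equals $\iota$ with probability $n^{-\Omega(1)}$.
\end{lemma}
\begin{proof}
For $i,j\in U$ we have $\exp(H^2J_{ij})\le1+n^bH^2|J_{ij}|$. Since $\|J\|_F^2\le\tr J$, the average of $|J_{ij}|$ over $U\times U$ is at most $\sqrt r/|U|\le2\sqrt r/n$. Also,
\[H^2\sqrt r/n\le H\sqrt{(\ln n)/n}=O(n^{-2b}\sqrt{\ln n}).\]
By Lemma~\ref{lem:J}, the $\chi^2$ divergence is $O(n^{-b}\sqrt{\ln n})$, which proves the first claim. For the second, let $\mathcal E_i$ be the set on which the function equals $i$. By \eqref{eq:cs}, $P_{He_i}(\mathcal E_i)^2\le2n^bP_0(\mathcal E_i)$. The sets $\mathcal E_i$ are disjoint, so the average of $P_{He_i}(\mathcal E_i)$ over $i\in U$ is at most $\sqrt{2n^b/|U|}$.
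\end{proof}

\subsection{Dependence on the Failure Probability}
Let $\mu_p\ge1$ be the $p$-th absolute moment of a standard Gaussian. For an integer $1\le d\le\log_2n$, put $H=(\mu_pn/d)^{1/p}$. For $0\le j\le d$, choose spike positions $\iota_1,\ldots,\iota_j$ independently and uniformly from $[n]$, and use the signal $v=H(e_{\iota_1}+\cdots+e_{\iota_j})$. Let $\phi(j)$ be the probability that the algorithm outputs a spike position. We estimate $\phi$ in two ways, with error terms that are uniform in $d$ and $j$.

\begin{lemma}\label{lem:phi1}
If the algorithm is within total variation distance $\delta$ of the $L_p$ distribution on every stream, then $\big|\phi(j)-\frac j{j+d}\big|\le\delta+n^{-\Omega(1)}$.
\end{lemma}
\begin{proof}
With probability $1-n^{-\Omega(1)}$, the positions are distinct, $\|g\|_\infty\le\ln n$, and $\|g\|_p^p=(1\pm n^{-1/4})\mu_pn$, the last by Chebyshev's inequality. Then each spike contributes $(1\pm n^{-\Omega(1)})H^p$ to $\|x/\sigma\|_p^p$, and the other coordinates together contribute $(1\pm n^{-\Omega(1)})dH^p$. The stream is independent of the algorithm's random string, so the sampling guarantee applies.
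\end{proof}

\begin{lemma}\label{lem:phi2}
Suppose $64rH^2/n\le b\ln n$, and let $\alpha=\lfloor n/64\rfloor/n$. There is a function $\psi:\{0,\ldots,d\}\to[0,1]$ with $\psi(0)=0$ such that $|\phi(j)-\tilde\phi(j)|\le n^{-\Omega(1)}$ for all $0\le j\le d$, where
\[\tilde\phi(j)=\sum_{k=0}^j\binom jk\alpha^k(1-\alpha)^{j-k}\psi(k).\]
\end{lemma}
\begin{proof}
Let $\psi(k)$ be the probability of outputting a spike position when $k$ positions are drawn independently and uniformly from $[n]\setminus U(M)$. We use no correctness guarantee for this experiment. In the experiment defining $\phi(j)$, the number of spikes outside $U$ is $\mathrm{Bin}(j,\alpha)$ for every $M$. Thus $\tilde\phi(j)$ is the probability of outputting a remaining spike after all spikes in $U$ have been deleted from the signal.

Condition on a typical $M$ and on which spikes fall in $U$, and delete those spikes one at a time. When a spike $\iota$ is deleted, condition also on the positions of the remaining ones. The output before the deletion is then a fixed function of $Z-\sigma He_\iota$, and the output afterwards is the same function of $Z$. By Lemma~\ref{lem:hidden}, the former equals $\iota$ with probability $n^{-\Omega(1)}$, and the probability of outputting a remaining spike changes by $n^{-\Omega(1)}$. There are at most $\log_2n$ deletions, and atypical $M$ contribute at most $e^{-N}$.
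\end{proof}

It remains to show that the two estimates are incompatible.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose a constant $\gamma\in(0,1)$ such that the two $n^{-\Omega(1)}$ terms in Lemmas~\ref{lem:phi1} and~\ref{lem:phi2} sum to at most $n^{-\gamma}$. Put
\[\delta_*=\delta+n^{-\gamma}\le0.41,\qquad d=\max\{1,\lfloor\log_8(1/\delta_*)\rfloor\}=\Theta(\Lambda).\]
Suppose that $64rH^2/n\le b\ln n$. Then $\tilde\phi(j)$ and $q(j):=j/(j+d)$ agree at $j=0$ and differ by at most $\delta_*$ for $1\le j\le d$.

Let $\nabla f(j)=f(j+1)-f(j)$. We have $\tilde\phi(j)=((1+\alpha\nabla)^j\psi)(0)$, and hence
\[|\nabla^d\tilde\phi(0)|=\alpha^d|\nabla^d\psi(0)|\le(2\alpha)^d\le32^{-d}.\]
On the other hand, $q(j)=1-d/(j+d)$ gives
\[|\nabla^dq(0)|=\frac{d!}{(d+1)(d+2)\cdots(2d)}=\binom{2d}d^{-1}\ge2\cdot4^{-d}.\]
Therefore $2\cdot4^{-d}\le32^{-d}+(2^d-1)\delta_*$. This is false for $d=1$ because $\delta_*\le0.41$. It is false for $d\ge2$ because then $\delta_*\le8^{-d}$. We conclude that
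\[r>\frac{bn\ln n}{64H^2}=\Omega\big(n^{1-2/p}d^{2/p}\log n\big),\]
and so $S=\Omega(n^{1-2/p}\Lambda^{2/p}\log^2n)$.

Finally, a perfect sampler with failure probability $\delta\le\frac13$ is within total variation distance $\delta+1/n$ of the $L_p$ distribution. Replacing $\delta$ by $\delta+1/n$ changes $\Lambda$ by at most a constant factor.
\end{proof}

\section{Application to Estimating the Sampled Value}
The tools of the previous two sections also give both parts of Theorem~\ref{thm:value}.

\begin{proof}[Proof of the upper bound]
If $B/\eps^2\ge n$, we can afford to store $x$. Otherwise, keep one more independent \CS{} on $z$, with $k=\lceil B/\eps^2\rceil$ and $O(\log\frac1{\delta'})$ rows. Suppose that $\mathcal F$ is good and Algorithm~\ref{alg} outputs $i$. Then $|y_i|\ge\tau/8$, and so $|z_i|\ge\tau/8-\eta\tau\ge\eta\tau$. The new sketch played no part in choosing $i$. By Theorem~\ref{thm:tools} and Lemma~\ref{lem:good}(ii), it estimates $z_i$ to within $\eps\eta\tau\le\eps|z_i|$, except with probability $\delta'/2$. We divide the estimate by $w_i$. The overall error probability, including the default output used when $\delta<n^{-c-1}$, is at most $\delta'/2+O(n^{-c-1})\le\delta'$.
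\end{proof}

\begin{proof}[Proof of the lower bound]
Let $H=(100\mu_pn)^{1/p}$ and let $\iota$ be uniform in $[n]$. We compare the signals $v^0=He_\iota$ and $v^1=(1+8\eps)He_\iota$. Let $\mathcal E$ be the event that the algorithm outputs index $\iota$ with $\hat x\ge(1+3\eps)\sigma H$.

Since $\eps H\ge\ln n$, under either signal $v$ we have $|x_\iota/\sigma-v_\iota|\le\eps H$ except with probability $n^{-\omega(1)}$. Under $v^0$, an accurate estimate of $x_\iota$ is at most $(1+\eps)^2\sigma H<(1+3\eps)\sigma H$, so $\Pr[\mathcal E]\le2\delta'$. Under $v^1$, an accurate estimate is at least $(1-\eps)(1+7\eps)\sigma H\ge(1+3\eps)\sigma H$. Moreover, with probability $1-o(1)$ the spike carries at least a $0.99$ fraction of $F_p$. So under $v^1$, the probability that $\mathcal E$ occurs, $M$ is typical, and $\iota\in U$ is at least
\[\tfrac23\cdot0.99-\tfrac1{100}-\tfrac1{64}-o(1)\ge0.6.\]
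For fixed typical $M$ and $\iota\in U$, translate both distributions by $\sigma He_\iota$ and apply \eqref{eq:cs} with $\lambda=8\eps H$. Averaging over $M$ and $\iota$ with Jensen's inequality gives
\[0.36\le2\delta'\exp\big(4096\,r\eps^2H^2/n+1/n\big).\]
Since $\delta'\le\frac1{100}$, this implies $r=\Omega(\eps^{-2}n^{1-2/p}\log\frac1{\delta'})$. The bound follows from $S=\Omega(r\log n)$.
\end{proof}

\end{document}
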